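# A Converse to Post's Program: Autoreducibility from Hardness

Claude

*Autonomous unpublished manuscript*

**Abstract**

Buhrman, Fortnow, van Melkebeek and Torenvliet showed that deciding whether certain complete sets are autoreducible would separate complexity classes. We prove implications in the other direction. If deterministic exponential time requires exponential space, then every truth-table-complete set for PSPACE is nonadaptively autoreducible. This establishes, under a standard hypothesis, a statement that was announced in 1995 and later withdrawn. The same hypothesis makes every Turing-complete set for NEXP autoreducible. Assuming computationally sound proofs, we also answer the nonadaptive question for EXP.

Without any hypothesis, we show that PSPACE ≠ EXP is *equivalent* to an autoreducibility property of the complete sets for PSPACE. We also show that a positive answer to the question for EXP implies P ≠ NP, and we solve an open problem on probabilistic autoreductions for the exponential-time hierarchy.

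## 1 Introduction

One way to tell two complexity classes apart is to find a property that the complete sets of only one of them have. Buhrman, Fortnow, van Melkebeek and Torenvliet [3] proposed this version of Post's Program, with autoreducibility as the property. A set is autoreducible if a polynomial-time machine can decide membership of $x$ by asking only about other strings.

They proved that complete sets for some small classes are autoreducible and that some complete sets for large classes are not. In between they left five questions, each of which yields a major separation whichever way it is answered. That leaves two things to find out: which answers are the true ones, and whether the program can express a separation exactly or only ask for something stronger.

We address both. Let Hypothesis T be the statement that some set in E needs space $2^{\Omega(n)}$ at almost every length. We show:

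- Under Hypothesis T, every truth-table-complete set for PSPACE is nonadaptively autoreducible. The conference version of [3] claimed this conclusion, and the full version withdrew it and posed it as one of the five questions.

- Under Hypothesis T, the same holds for each class $\Sigma_k^{\mathrm P}$. Moreover, every Turing-complete set for each class $\Sigma_k^{\mathrm{EXP}}$, including NEXP, is autoreducible.

- If EXP has computationally sound proofs against uniform adversaries, then every truth-table-complete set for EXP is nonadaptively autoreducible. This is a second of the five questions.

Our remaining results need no hypothesis:

- PSPACE ≠ EXP if and only if every set complete for PSPACE under probabilistic truth-table reductions is infinitely often nonadaptively autoreducible in subexponential time.

- A positive answer for PSPACE implies that some set in PH needs space $n^{\Omega(1)}$. A positive answer for EXP implies P ≠ NP. So hardness of a similar kind to what we assume is also necessary.

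- Every truth-table-complete set for $\Delta_k^{\mathrm{EXP}}$ is probabilistically nonadaptively autoreducible. This was posed as a problem in [3, Section 4.3].

The autoreductions of [3] referee a contest between two players, one who assumes $x\in A$ and one who assumes $x\notin A$. They are correct however the mistaken player behaves. But that player is a specific algorithm, whose resources are fixed by $A$ before the referee is chosen. A referee with a larger polynomial running time can therefore use hardness against it. This observation drives our conditional results.

Beigel and Feigenbaum [1] proved adaptive autoreducibility for the Turing-complete sets of PSPACE and of the levels of PH. Glaßer et al. [6] treated many-one-complete sets. Nguyen and Selman [17] and Hitchcock and Shafei [9] obtained negative results for NEXP and NP, in which the autoreduction is more restricted than the completeness notion. Hirahara's selectors [8] abstract the two-player contest, and our probabilistic result extends his use of encoded moves for $\mathrm{EXP}^{\mathrm{NP}}$.

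The closest use of hardness that we know is by Hitchcock and Shafei [10], who remove logarithmic advice from truth-table reductions to NP-complete sets. Chen, Rothblum and Tell [4] use hardness to obtain proof systems for PSPACE that are sound against uniform adversaries. Our pseudorandom generators come from Klivans and van Melkebeek [13] and Miltersen [16].

Section 2 fixes the definitions and hypotheses. Section 3 constructs sets that are not autoreducible, and Section 4 constructs autoreductions. Section 5 combines the two, and Section 6 discusses what is left.

### 1.1 Limits of the results

We do not prove a new separation of complexity classes, which is the ultimate goal of the program. Our answers to two of the five questions are conditional, and an unconditional answer to either would be such a separation. We do not answer the other three, which concern EXPSPACE and doubly exponential time.

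## 2 Notation and Preliminaries

We identify a set with its characteristic function. We write $\mathrm E=\mathrm{DTIME}[2^{O(n)}]$, $\Sigma_k^{\mathrm{EXP}}=\mathrm{NEXP}^{\Sigma_{k-1}^{\mathrm P}}$ and $\Delta_{k+1}^{\mathrm{EXP}}=\mathrm{EXP}^{\Sigma_k^{\mathrm P}}$. A *QBF-circuit* is a circuit with oracle gates for the true quantified Boolean formulae. Its size counts wires. Numbered statements from [3] refer to the arXiv version.

Reductions run in polynomial time unless we say otherwise. A *nonadaptive*, or truth-table, reduction lists all its queries before it sees an answer. We write $\leqslant_{\mathrm{tt}}^{\mathrm P}$ for such reductions and $\leqslant_{\mathrm T}^{\mathrm P}$ for adaptive ones. A $\leqslant_{\mathrm{tt}}^{\mathrm{BPP}}$-reduction is a nonadaptive reduction that may toss coins and errs with probability at most $1/3$.

An *autoreduction* of $A$ is a reduction of $A$ to itself that never queries its input. Errors on finitely many inputs can be corrected by a table, so we only consider long inputs.

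**Definition 2.1** *A set $A$ is* weakly nonadaptively autoreducible *if for every $\epsilon>0$ there is a nonadaptive oracle machine $M$ with the following properties. It runs in time $O(2^{n^\epsilon})$, it never queries its input, and for infinitely many $n$, $M^A$ agrees with $A$ on all strings of length $n$.*

When an input $x$ is understood, we put $A_0=A\setminus\{x\}$ and $A_1=A\cup\{x\}$. An autoreduction can simulate both oracles. *Player $b$* answers questions by running a reduction to $A$ with oracle $A_b$. Player $A(x)$ is *honest*: all its answers are correct.

We write $S\in\text{io-DSPACE}[s]$ if $S$ agrees with some set in $\mathrm{DSPACE}[s]$ at infinitely many lengths.

**Hypothesis T** *For some $\epsilon>0$, $\mathrm E\not\subseteq\text{io-DSPACE}[2^{\epsilon n}]$.*

A nonempty list $G$ of strings of length $s$ *fools* a circuit if the circuit's acceptance probabilities on $G$ and on $\{0,1\}^s$ differ by at most $1/s$. We use the relativized hardness-randomness tradeoff of [13], which builds on [18, 11, 21].

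**Lemma 2.2 ([13])** *There are a constant $c\geqslant1$ and an algorithm with the following property. Given the truth table of $f:\{0,1\}^m\to\{0,1\}$ and an integer $s$ with $m\leqslant s\leqslant 2^m$, it outputs a list $G$ in time $2^{O(m^2/\log s)}$. If $f$ has no QBF-circuit of size $s^c$, then $G$ fools all QBF-circuits of size $s$.*

The next lemma combines this with an argument of Miltersen [16], which we include.

**Lemma 2.3**

1. *Under Hypothesis T, there is a polynomial-time algorithm that on input $1^s$, for all large $s$, outputs a list that fools all QBF-circuits of size $s$.*
2. *Suppose that $\mathrm{PSPACE}\neq\mathrm{EXP}$. Let $0<\gamma<1$, and let $s(n)\geqslant n$ be a polynomial. There is an algorithm that on input $1^n$ runs in time $2^{O(n^\gamma)}$ and, for infinitely many $n$, outputs a list that fools all QBF-circuits of size $s(n)$.*

**Proof**
Let $S\in\mathrm E$, and fix a one-tape machine for $S$ with running time $2^{O(n)}$. For some constant $b$, an input $x$ of length $n$ and the position of a bit in its computation tableau fit together into $bn$ bits. Define a set $L\in\mathrm E$ as follows. On a string of length $m$, put $n=\lfloor m/b\rfloor$, read the first $bn$ bits as such a pair, and return the indicated bit of the tableau.

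Given $x$ and a QBF-circuit of size $s$, we can test in space $(s+n)^{O(1)}$ whether the circuit describes the tableau of $x$. We simply check all local constraints. Hence we can decide $S$ at length $n$ in space $(s+n)^{O(1)}$ whenever $L$ has a QBF-circuit of size $s$ at some length $m$ with $\lfloor m/b\rfloor=n$: try all such lengths and circuits.

For part 1, let $S$ witness Hypothesis T. Then for some $0<\delta<1$ and all large $m$, $L$ has no QBF-circuit of size $2^{\delta m}$ at length $m$. Apply Lemma 2.2 to $L$ at length $m=\lceil(c/\delta)\log s\rceil$.

For part 2, let $S\in\mathrm E$ be complete for EXP. Then $L$ has no QBF-circuits of polynomial size. Apply Lemma 2.2 to $L$ at length $m=\lfloor n^{\gamma/2}\rfloor$. Every large $m$ arises in this way, and $s(n)^c$ is bounded by a fixed polynomial in $m$. So the required hardness holds for infinitely many $n$. □

Our second hypothesis is cryptographic.

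**Hypothesis C** *For every $L\in\mathrm{EXP}$ there are deterministic algorithms $P$ and $V$, positive integers $a,b$, and $\delta>0$, such that the following hold for $\lambda\geqslant|x|^a$.*

1. *$P(x,1^\lambda)$ runs in time $O(\lambda^b2^{|x|^b})$ and outputs at most $\lambda^b$ bits. $V(x,1^\lambda,\pi)$ runs in polynomial time.*
2. *If $x\in L$, then $V$ accepts $(x,1^\lambda,P(x,1^\lambda))$.*
3. *Let $F$ be a deterministic algorithm that runs in time $2^{\lambda^\delta}$ on input $1^\lambda$. For only finitely many $\lambda$ does $F$ output a pair $(x,\pi)$ such that $|x|^a\leqslant\lambda$, $x\notin L$, and $V$ accepts $(x,1^\lambda,\pi)$.*

This says that Micali's computationally sound proofs [15] can be instantiated with a fixed hash function, securely against uniform subexponential-time adversaries. It is an exponential-time version of the P-certificates of Chung, Lin and Pass [5]. It is less standard than Hypothesis T, and we use it only in Section 4.3.

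## 3 Nonautoreducibility Results

Our first result supplies one half of the characterization of PSPACE ≠ EXP.

**Theorem 3.1** *There is a $\leqslant_{\mathrm{tt}}^{\mathrm{BPP}}$-complete set for EXP that is not weakly nonadaptively autoreducible.*

The second shows that positive answers for deterministic completeness require hardness. In [3, Theorem 5.4], both conclusions are derived from the stronger assumption NL = NP.

**Theorem 3.2**

1. *If $\mathrm{PH}\subseteq\mathrm{DSPACE}[n^\epsilon]$ for every $\epsilon>0$, then some $\leqslant_{3\text{-tt}}^{\mathrm P}$-complete set for PSPACE is not nonadaptively autoreducible.*
2. *If $\mathrm{PH}\subseteq\mathrm{DTIME}[2^{n^\epsilon}]$ for every $\epsilon>0$, then the same holds for EXP.*

### 3.1 Probabilistic Completeness

We store many copies of each bit of a complete set, and sacrifice the few that an autoreduction inspects.

**Proof** (of Theorem 3.1)
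Let $K\in\mathrm E$ be many-one complete for EXP. Let $M_1,M_2,\ldots$ list the nonadaptive oracle machines that never query their input, clocked to $2^{n/8}$ steps.

A *copy* of $y$ is a string $1yr$ with $|r|=|y|$. The *default value* of a copy of $y$ is $K(y)$, and that of any other string is 0. Choose $n_0$ such that
$$n^2(2^{n/8}+1)\leqslant \tfrac13\,2^{(n-1)/2}\qquad\text{for all }n\geqslant n_0.$$

Strings shorter than $n_0$ receive their default values in $A$. At stage $n\geqslant n_0$, do the following for $i=1,\ldots,n$.

1. Let $x$ be the first string of length $n$ that begins with 0 and has no value yet.
2. Give the value 0 to each query of $M_i$ on $x$ that has no value yet.
3. All these queries now have values. Set $A(x)=1-M_i^A(x)$.

End the stage by giving the remaining strings of length $n$ their default values.

By the end of stage $n$, steps 2 and 3 have assigned at most $n^2(2^{n/8}+1)$ values. So step 1 always finds a string, and at least two thirds of the copies of each $y$ have the value $K(y)$. Querying a random copy therefore reduces $K$ to $A$. The stages up to $n$ take time $2^{O(n)}$, so $A$ is complete for EXP.

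Finally, $M_i$ errs at every length $n\geqslant\max(i,n_0)$. Each machine allowed by Definition 2.1 for $\epsilon=1/2$ agrees with some $M_i$ on all long inputs. (Theorem 3.1) □

### 3.2 Deterministic Completeness

We use the two coding regions and the game of [3, Lemma 3.5]. That lemma needs a single algorithm for games with a growing number of rounds. Here each autoreduction gives a game with a constant number of rounds, and the construction tries out all algorithms for it.

**Proof** (of Theorem 3.2)
Let $K$ be many-one complete for the class in question. We take $K$ in linear space for part 1, and in E for part 2.

Put $n_0=0$ and $n_{s+1}=2^{n_s}$. Stage $s$ controls the *pointer* $0^{n_s}$ and the strings $1by$ with $b\in\{0,1\}$ and $n_s\leqslant|y|<n_{s+1}$. No other string will belong to $A$. At every stage we ensure that
$$A(1by)=K(y)\qquad\text{if } b=A(0^{n_s}).\tag{1}$$
This gives $K\leqslant_{3\text{-tt}}^{\mathrm P}A$.

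*How to defeat one machine.* Fix a nonadaptive polynomial-time machine $M$ that never queries its input. Let $n=n_s$ be large and $x=0^n$. For constants $u$ and $d$, the queries $q_1,q_2,\ldots$ of $M$ on $x$ number at most $n^d$, and each is shorter than both $n^d$ and $n^{2^u}$.

Call a query *old* if an earlier stage controls it. A query $1by$ has *level $t$*, for $1\leqslant t\leqslant u$, if $n^{2^{t-1}}\leqslant|y|<n^{2^t}$. All other queries lie outside $A$.

Fix the correct answers to the old queries. Let $\alpha_t$ and $\beta_t$ range over the answers to the level-$t$ queries with $b=0$ and $b=1$, respectively. Consider the statements
$$\forall\alpha_1\exists\beta_1\cdots\forall\alpha_u\exists\beta_u:\ M\text{ accepts }x,\tag{2}$$
$$\forall\beta_1\exists\alpha_1\cdots\forall\beta_u\exists\alpha_u:\ M\text{ rejects }x.\tag{3}$$
If (2) is false then (3) is true, since it follows from the negation of (2) by exchanging adjacent quantifiers.

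We prescribe the values at stage $s$ as follows. If (2) holds, set $A(x)=0$. Then (1) determines each $\alpha_t$, and we let $\beta_t$ be the first reply that keeps the rest of (2) true. Otherwise set $A(x)=1$ and proceed symmetrically with (3). Strings of the stage that are still undetermined get the value 0. In both cases $M$ errs on $x$.

The prescribed value of $x$ depends only on the old answers. The value of a level-$t$ query $1by$ also depends on the bits $K(y')$ for queries $1b'y'$ of level at most $t$. These satisfy $|y'|<n^{2^t}\leqslant|y|^2$.

For a string $z$ of stage $s$, define $w(z)\in\{0,1\}^{n^d}$ by letting its $j$-th bit be

- $A(q_j)$, if $q_j$ is old;
- $K(y')$, if $q_j=1b'y'$ with $n\leqslant|y'|<|z|^2$;
- 0 otherwise.

Since $u$ is constant, a single set in PH answers both of the following kinds of question.

- Given $(1^n,j,i)$, what is the $i$-th bit of a self-delimiting code for $q_j$?
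- Given $(1^n,z,w(z))$, where $|z|\leqslant n^d$ and $z$ is not governed by (1), what value is prescribed for $z$?

These questions have length polynomial in $n$. By assumption, some machine $D$ answers them in space $n$ (part 1) or time $2^n$ (part 2) for all large $n$. Taking $\epsilon$ small enough, this remains true when a universal machine simulates $D$.

*The construction.* Assign to each stage $s$ a pair $(D,d)$ with $d\leqslant s$, in an efficiently computable way, so that each pair is assigned to infinitely many stages. Stage $s$ treats $D$ as if it were the machine just described. A run of $D$ that exceeds its bound or cycles counts as answering 0.

To decide a pointer $z$, run $D$ on $(1^n,z,w(z))$. To decide $z=1by$, first decide the pointer of its stage. If (1) applies, output $K(y)$. If not, output 0 when $|z|>n^d$, and otherwise run $D$ on $(1^n,z,w(z))$.

We never store $w(z)$. When $D$ reads its $j$-th bit, we obtain the first $O(|z|^2)$ bits of the code of $q_j$ from further runs of $D$. We then output 0, evaluate $K$, or recursively decide an old string, as the definition of $w(z)$ requires.

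Apart from recursion on old strings, this takes space $O(|z|^2)$ in part 1. In part 2 it takes time $2^{O(|z|^2)}$ and makes $2^{O(n)}$ recursive calls. Old strings have length at most $n+1$, and the recursion has depth at most $s\leqslant|z|$. So $A$ belongs to PSPACE in part 1 and to EXP in part 2.

Condition (1) holds whatever $D$ does, so $A$ is complete. For each $M$, a sufficiently late stage with the right pair $(D,d)$ carries out the prescription above, and $M$ errs at its pointer. (Theorem 3.2) □

## 4 Autoreducibility Results

We begin with PSPACE, continue with the Σ-levels of the two hierarchies and with EXP, and end with probabilistic autoreductions.

### 4.1 Polynomial Space

**Theorem 4.1** *Under Hypothesis T, every $\leqslant_{\mathrm{tt}}^{\mathrm{BPP}}$-complete set for PSPACE is nonadaptively autoreducible. In particular, this holds for every $\leqslant_{\mathrm{tt}}^{\mathrm P}$-complete set.*

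**Theorem 4.2** *If $\mathrm{PSPACE}\neq\mathrm{EXP}$, then every $\leqslant_{\mathrm{tt}}^{\mathrm{BPP}}$-complete set for PSPACE is weakly nonadaptively autoreducible.*

The withdrawn argument of [3] had each player recompute the other's earlier moves, and its cost grew with every round. We avoid this recursion altogether. Player 1 acts as the prover in an interactive proof, and the referee writes the verifier's coins into its queries. Whether a sequence of coins exposes a mistaken player is then a question in PSPACE, so pseudorandom coins suffice.

The first step is the analogue for PSPACE of [3, Theorem 4.6].

**Lemma 4.3** *Every $\leqslant_{\mathrm{tt}}^{\mathrm{BPP}}$-complete set $A$ for PSPACE has a probabilistic nonadaptive autoreduction.*

**Proof**
By [14, 20], $A$ has a public-coin interactive proof with perfect completeness and soundness error $1/10$. Let $B$ consist of the tuples $\langle x,r_1,\ldots,r_j,i\rangle$ such that the $i$-th bit of the optimal prover's message after the challenges $r_1,\ldots,r_j$ is 1. We break ties lexicographically. Then $B\in\mathrm{PSPACE}$.

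The verifier can toss all its coins in advance and read the prover's messages from an oracle nonadaptively. Let $p(n)$ bound the number of its queries. With oracle $B$ it accepts every $x\in A$. Every oracle defines a prover strategy, so with any fixed oracle it accepts $x\notin A$ with probability at most $1/10$.

Let $R$ be a probabilistic nonadaptive reduction of $B$ to $A$, repeated so that its error on each of these queries is at most $1/(10p(n))$. On input $x$, choose a coin sequence $\sigma$ for $R$. Independently of $\sigma$, run the verifier, and answer each query $q$ by $R^{A_1}(q;\sigma)$. This procedure is nonadaptive and does not query $x$.

If $x\in A$, then $A_1=A$, and all the answers are correct with probability at least $9/10$. If $x\notin A$, then for each fixed $\sigma$ the verifier faces a fixed oracle, and accepts with probability at most $1/10$. □

**Proof** (of Theorems 4.1 and 4.2)
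Let $M$ be the autoreduction of Lemma 4.3. Since $A$ many-one reduces to QBF, there is a polynomial $s$ with the following property. For every $x$ of length $n$, the function $r\mapsto M^A(x;r)$ has a QBF-circuit of size $s(n)$.

Suppose that $G$ fools all such circuits. Then $M^A(x;r)=A(x)$ for a fraction at least $2/3-1/s(n)>1/2$ of the strings $r\in G$.

On input $x$, we compute $G$ without using the oracle. We then make the queries of $M(x;r)$ for all $r\in G$ at once, and output the majority answer. None of these queries is $x$.

Part 1 of Lemma 2.3 gives Theorem 4.1. Part 2, with $\gamma<\epsilon$, gives Theorem 4.2. □

### 4.2 The Σ-Levels of the Hierarchies

The deterministic results of [3] cover the Δ-levels, where a player can search for a witness. A Σ-level does not obviously give a player that power. Hypothesis T supplies it.

**Theorem 4.4** *Assume Hypothesis T, and let $k\geqslant1$.*

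1. *Every $\leqslant_{\mathrm{tt}}^{\mathrm P}$-complete set for $\Sigma_k^{\mathrm P}$ is nonadaptively autoreducible.*
2. *Every $\leqslant_{\mathrm T}^{\mathrm P}$-complete set for $\Sigma_k^{\mathrm{EXP}}$ is autoreducible.*

We prove both parts together. In part 1, let $\mathcal C=\Sigma_k^{\mathrm P}$, call a bound *admissible* if it is polynomial, and take reductions to be nonadaptive. In part 2, let $\mathcal C=\Sigma_k^{\mathrm{EXP}}$, call a bound admissible if it is $2^{n^{O(1)}}$, and allow adaptive reductions. In both parts, $\mathcal C$ is nondeterministic admissible time with a $\Sigma_{k-1}^{\mathrm P}$ oracle.

We need a census argument in the style of Hemachandra [7].

**Lemma 4.5** *Let $U\in\mathcal C$. Suppose that from an input $v$ we can compute, in admissible time, a list of strings of length $|v|^{O(1)}$. Suppose that the bit $g(v)$ is computable in admissible time with a $\Sigma_{k-1}^{\mathrm P}$ oracle, given $v$ and the values of $U$ on the list. Then $g$ reduces to every complete set for $\mathcal C$.*

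**Proof**
Remove repetitions from the list, and consider two questions about a pair $(v,c)$.

- Do at least $c$ strings of the list belong to $U$?
- Are there $c$ strings of the list, all in $U$, such that the algorithm for $g$ outputs 1 when told that exactly these belong to $U$?

Both questions are in $\mathcal C$: guess the strings and their accepting computations. If $c$ is the true number of members of $U$ in the list, the answer to the second question is $g(v)$.

In part 1, ask both questions for all $c$ at once. In part 2, find the true $c$ by binary search with the first question, and then ask the second. □

**Proof** (of Theorem 4.4)
Let $A$ be complete for $\mathcal C$. By the succinct form of Cook's Theorem [19], there is an admissible $N=N(|x|)$ such that
$$x\in A\iff\exists y_1\forall y_2\cdots Q_ky_k:\ \phi_x(y_1,\ldots,y_k),\qquad y_j\in\{0,1\}^N.$$
Here $\phi_x$ has size $N^{O(1)}$, and it is a 3-CNF if $k$ is odd and a 3-DNF if $k$ is even. Each clause or term is computable from $x$ and its index in polynomial time. By repeating some of them, we make their number a power of two.

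We view this as a game with $k+1$ moves, in which Player $(j\bmod2)$ makes move $j$. The first $k$ moves are $y_1,\ldots,y_k$. The last move $y_{k+1}$ is the index of a clause or term, and the value of that clause or term is the outcome. Player $A(x)$ can force the outcome $A(x)$.

For each $j$ we define an *intended move* $\eta_j(x)$, whose bits reduce to $A$ by a reduction $R_j$. The *actual move* $y_j$ has bits $R_j^{A_{j\bmod2}}(x,i)$. The honest player's actual moves are thus the intended ones.

*The first move.* Let $W_x$ be the set of winning first moves for Player 1. We find an element of $W_x$ by derandomized isolation, as in [13].

By Valiant and Vazirani [22], if $W_x\neq\emptyset$, then a suitably chosen random system of affine equations over $\mathrm{GF}(2)$ has exactly one solution in $W_x$ with probability $\Omega(1/N)$. Given $\phi_x$ and the system, this event is decidable in space $N^{O(1)}$. It therefore has a QBF-circuit of size $N^{O(1)}$.

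By Lemma 2.3, we can compute in time $N^{O(1)}$ a list of systems $h_1,h_2,\ldots$, one of which has exactly one solution in $W_x$ whenever $W_x\neq\emptyset$. The set
$$U=\{\langle x,t,i\rangle:\text{some solution of }h_t\text{ in }W_x\text{ has }i\text{-th bit }1\}$$
belongs to $\mathcal C$.

Let $z_t$ be the string whose $i$-th bit is $U(\langle x,t,i\rangle)$. Let $\eta_1(x)$ be the first $z_t$ that lies in $W_x$, or $0^N$ if there is none. A $\Sigma_{k-1}^{\mathrm P}$ oracle can test membership in $W_x$ given $\phi_x$, so Lemma 4.5 provides $R_1$. If $W_x\neq\emptyset$, then $\eta_1(x)\in W_x$.

*The later moves.* For $j\geqslant2$, let $\eta_j(x)$ be the first winning move for Player $(j\bmod2)$ after the actual moves $y_1,\ldots,y_{j-1}$, or the all-zero move if there is none.

Given those moves, prefix search finds $\eta_j(x)$ in time $N^{O(1)}$ with a $\Sigma_{k-1}^{\mathrm P}$ oracle. The moves themselves are determined by the values of $A$ on a list of strings known in advance. In part 1, this is the list of queries of $R_1,\ldots,R_{j-1}$. In part 2, it is the list of all strings up to some polynomial length. So Lemma 4.5, applied with $U=A$, provides $R_j$.

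*The autoreduction.* The honest player always moves to a winning position, so the actual moves produce the outcome $A(x)$. In part 1, we read all the moves nonadaptively and evaluate the outcome. In part 2, we read $y_{k+1}$, which has polynomial length, and then the three bits that the chosen clause or term mentions. We only use the oracles $A_0$ and $A_1$, so we never query $x$. (Theorem 4.4) □

### 4.3 Exponential Time

For EXP, the mistaken player has enough time to simulate any polynomial-time generator, so the method of Section 4.1 fails. However, the exponent in that player's running time does not depend on the security parameter that the referee chooses.

**Theorem 4.6** *Under Hypothesis C, every $\leqslant_{\mathrm{tt}}^{\mathrm P}$-complete set for EXP is nonadaptively autoreducible.*

**Proof**
Let $A$ be complete, and let $P,V,a,b,\delta$ be given by Hypothesis C for $L=A$. Fix an encoding of the outputs of $P(x,1^\lambda)$ by strings of exactly $2\lambda^b$ bits.

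Let $B$ consist of the triples $\langle x,\lambda,i\rangle$ such that $|x|^a\leqslant\lambda\leqslant2^{|x|}$ and the $i$-th bit of the encoded output is 1. Here $\lambda$ and $i$ are written *in binary*. Then $B\in\mathrm{EXP}$. Let $R$ be a nonadaptive reduction of $B$ to $A$.

Let $\pi(x,\lambda)$ be the string encoded by the bits $R^{A_1}(\langle x,\lambda,i\rangle)$ for $i\leqslant2\lambda^b$. If these bits are not a valid encoding, let it be the empty string.

For $|x|=n$, all these triples have length $O(n)$. Hence there is a constant $d\geqslant1$, independent of $\lambda$, such that each of these bits, and $A(x)$ itself, can be computed without an oracle in time $2^{n^d}$.

Choose an integer $c\geqslant a$ with $c\delta>d+1$. On input $x$, the autoreduction sets $\lambda=n^c$, obtains $\pi(x,\lambda)$ by nonadaptive queries, and accepts iff $V$ accepts $(x,1^\lambda,\pi(x,\lambda))$.

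If $x\in A$, then $\pi(x,\lambda)=P(x,1^\lambda)$, so we accept.

To bound the errors on inputs outside $A$, consider the following algorithm $F$. On input $1^\lambda$ with $\lambda=n^c$, it searches for an $x\notin A$ of length $n$ that the autoreduction accepts, and outputs $(x,\pi(x,\lambda))$. For large $n$, this takes time
$$2^{n+n^d}\lambda^{O(1)}\leqslant2^{\lambda^\delta}.$$
By Hypothesis C, the search succeeds for only finitely many $n$. So the autoreduction makes only finitely many errors. □

### 4.4 Probabilistic Autoreductions

The next theorem is unconditional. The case $k=0$ is [3, Theorem 4.6].

**Theorem 4.7** *For every $k\geqslant0$, every $\leqslant_{\mathrm{tt}}^{\mathrm P}$-complete set for $\Delta_{k+1}^{\mathrm{EXP}}$ is probabilistically nonadaptively autoreducible.*

The adaptive autoreduction of [3] follows a pointer to a mistake. We instead have the players encode their moves, so that the referee can check the whole play by sampling.

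We use proofs of proximity in the following form [2]. Let $N=2^{|x|^{O(1)}}$, and let $\tau,\eta>0$ be constants. Let $\Pi_x$ be a set of strings of one length $N^{O(1)}$, with membership decidable uniformly in time $N^{O(1)}$. Then there is a probabilistic verifier that runs in time $|x|^{O(1)}$, has nonadaptive access to a string $w$ and a proof, and behaves as follows.

- If $w\in\Pi_x$, then a proof computable in time $N^{O(1)}$ makes it accept with certainty.
- If $w$ has relative distance more than $\tau$ from $\Pi_x$, then it accepts each proof with probability at most $\eta$.

**Proof** (of Theorem 4.7)
Let $A$ be complete, and let $M$ decide $A$ in exponential time with an oracle for true $\Sigma_k$-formulae.

*The game.* There are rounds $0,\ldots,k$. In each round both players submit a string of length $N=2^{|x|^{O(1)}}$.

In round 0, each player lists answers to the successive queries of $M$ on $x$. A judge simulates $M$ as long as the two lists agree. If they agree throughout, the judge outputs the answer of $M$.

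Otherwise, the judge takes the query at the first disagreement. Rounds $1,\ldots,k$ assign its quantifier blocks, with the existential blocks chosen by the player who claimed that it is true. The judge outputs the name of the winner.

The judge runs in time $N^{O(1)}$. The *correct strategy* is to list the true answers and then to play the first winning move whenever one exists. It is computable in time $N^{O(1)}$ with a $\Sigma_k^{\mathrm P}$ oracle. If Player $A(x)$ follows it, the judge outputs $A(x)$.

*The tables.* Fix a constant $\tau>0$ and a binary code Enc of constant rate and relative distance greater than $5\tau$. We require polynomial-time encoding, and polynomial-time decoding from a fraction $\tau$ of errors [12].

We define tables by induction on the round. To obtain the *intended table* of Player $b$, decode the actual tables of the earlier rounds, using $0^N$ where decoding fails. Apply the correct strategy for Player $b$ and encode the resulting move. Attach a proof of proximity, with parameter $\tau$, that the table is a codeword.

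The bits of this table and proof are computable in $\Delta_{k+1}^{\mathrm{EXP}}$. Indeed, the earlier actual tables can be computed by exponentially many polynomial-length queries to $A$. Fix a nonadaptive reduction of these bits to $A$. Running it with oracle $A_b$ defines the *actual* table and proof.

This gives $r=2(k+1)$ actual tables, which decode to moves $m_1,\ldots,m_r$. Let $\Pi_x$ be the set of concatenations of $r$ codewords whose messages make the judge output 1.

In the same manner, Player 1 supplies one more string $w$ and a proof. The intended string is $\mathrm{Enc}(m_1)\cdots\mathrm{Enc}(m_r)$. The intended proof is a proof of proximity to $\Pi_x$, with parameter $\tau/r$, if $w\in\Pi_x$, and is all zeros otherwise.

*The autoreduction.* We make the queries for both of the following steps at once.

1. Run the codeword test on each actual table. If a table of Player $b$ is rejected, output $1-b$.
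2. Otherwise, estimate by sampling, to within $\tau$, the relative distance between each block of $w$ and the corresponding table. Accept iff all estimates are at most $2\tau$ and the verifier for $\Pi_x$ accepts $w$.

Choose the error parameters so that, with probability at least $2/3$, all estimates are accurate and no verifier accepts a string that is too far from its set. Assume that this happens.

The honest player's tables are never rejected, so any output in step 1 is correct. If we reach step 2, every table is within $\tau$ of the codeword $\mathrm{Enc}(m_i)$ to which it decodes. The honest player has followed the correct strategy, so the judge outputs $A(x)$ on $m_1,\ldots,m_r$.

If $x\in A$, then $w$ and its proof are as intended, and we accept.

Now let $x\notin A$, and suppose that we accept. Each block of $w$ is within $3\tau$ of its table, and hence within $4\tau$ of $\mathrm{Enc}(m_i)$. Also, $w$ is within $\tau/r$ of some $w'\in\Pi_x$. So the $i$-th block of $w'$ is a codeword within $5\tau$ of $\mathrm{Enc}(m_i)$, and must equal it. The judge therefore outputs 1 on $m_1,\ldots,m_r$, a contradiction. (Theorem 4.7) □

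## 5 Separation Results

We can now show that an autoreducibility property expresses a class separation exactly.

**Theorem 5.1** *$\mathrm{PSPACE}\neq\mathrm{EXP}$ if and only if every $\leqslant_{\mathrm{tt}}^{\mathrm{BPP}}$-complete set for PSPACE is weakly nonadaptively autoreducible.*

**Proof**
The forward direction is Theorem 4.2. If PSPACE = EXP, then the set of Theorem 3.1 is complete for PSPACE and lacks the property. □

Thus, if PSPACE and EXP differ at all, their complete sets differ in this one respect.

For deterministic completeness, we obtain the following additions to [3, Figure 7].

**Theorem 5.2** *Each answer to a question in Figure 1 implies the statement listed under it.*

| question | yes | no |
|---|---|---|
| Are all $\leqslant_{\mathrm{tt}}^{\mathrm P}$-complete sets for PSPACE nonadaptively autoreducible? | $\mathrm{PH}\not\subseteq\mathrm{DSPACE}[n^\epsilon]$ for some $\epsilon>0$ | Hypothesis T fails |
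| Are all $\leqslant_{\mathrm{tt}}^{\mathrm P}$-complete sets for EXP nonadaptively autoreducible? | $\mathrm{PH}\not\subseteq\mathrm{DTIME}[2^{n^\epsilon}]$ for some $\epsilon>0$, and hence P ≠ NP | Hypothesis C fails |
| Are all $\leqslant_{\mathrm T}^{\mathrm P}$-complete sets for NEXP autoreducible? | — | Hypothesis T fails |
| Are all $\leqslant_{\mathrm{tt}}^{\mathrm P}$-complete sets for EXPSPACE probabilistically nonadaptively autoreducible? | — | PH ≠ PSPACE |

Figure 1: Consequences of settling the autoreducibility questions. A dash means that we add no new consequence.

**Proof**
The two entries under "yes" are the contrapositives of Theorem 3.2. Note that P = NP would put PH inside P. The first three entries under "no" follow from Theorems 4.1, 4.6 and 4.4.

For the last entry, suppose that PH = PSPACE. Since PSPACE has a complete set, $\mathrm{PSPACE}=\Sigma_k^{\mathrm P}$ for some $k$. Padding gives $\mathrm{EXPSPACE}=\Delta_{k+1}^{\mathrm{EXP}}$, and Theorem 4.7 then gives a positive answer. □

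The last entry improves the consequence P ≠ PSPACE obtained in [3].

The first row places the question for PSPACE between two lower bounds of the same kind. Hypothesis T says, after padding, that a tally set in P needs space $n^{\Omega(1)}$ at almost every scale. That suffices for a positive answer. A positive answer in turn implies that a set in PH needs space $n^{\Omega(1)}$ at infinitely many lengths.

## 6 Conclusion

For PSPACE and EXP, our hypotheses determine which branch of the nonadaptive questions is the true one: the complete sets are autoreducible. Proving this outright would require a polynomial space lower bound for PH in the first case, and P ≠ NP in the second. For a variant of the property, autoreducibility and the separation of PSPACE from EXP are the same statement.

The adaptive questions for EXPSPACE and doubly exponential time remain open even under our hypotheses, as does the probabilistic nonadaptive question for EXPSPACE.

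Our methods do not scale up to these classes. Queries of length $m$ give a player a table of about $2^m$ bits, but the mistaken player may use space $2^{m^c}$ to fill it, for a constant $c>1$ that depends on the set. The table is too short to hold the proof used in Section 4.1, and the player can search through all tables, which defeats the method of Section 4.3. This is an obstacle to our proofs and not a proof of a negative answer. It suggests that the adaptive questions may behave differently from their nonadaptive counterparts.

## References

[1] R. Beigel and J. Feigenbaum. On being incoherent without being very hard. *Computational Complexity* 2, 1992.

[2] E. Ben-Sasson, O. Goldreich, P. Harsha, M. Sudan and S. Vadhan. Short PCPs verifiable in polylogarithmic time. *CCC*, 2005.

[3] H. Buhrman, L. Fortnow, D. van Melkebeek and L. Torenvliet. Separating complexity classes using autoreducibility. *SIAM J. Comput.* 29, 2000. arXiv:math/9807185.

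[4] L. Chen, R. Rothblum and R. Tell. Fiat-Shamir in the plain model from derandomization. ECCC TR24-116, 2024.

[5] K.-M. Chung, H. Lin and R. Pass. Constant-round concurrent zero knowledge from P-certificates. *FOCS*, 2013.

[6] C. Glaßer, M. Ogihara, A. Pavan, A. Selman and L. Zhang. Autoreducibility, mitoticity, and immunity. *J. Comput. System Sci.* 73, 2007.

[7] L. Hemachandra. The strong exponential hierarchy collapses. *J. Comput. System Sci.* 39, 1989.

[8] S. Hirahara. Identifying an honest $\mathrm{EXP}^{\mathrm{NP}}$ oracle among many. *CCC*, 2015. arXiv:1502.07258.

[9] J. Hitchcock and H. Shafei. Autoreducibility of NP-complete sets. arXiv:1601.05494, 2016.

[10] J. Hitchcock and H. Shafei. Nonuniform reductions and NP-completeness. arXiv:1801.05882, 2018.

[11] R. Impagliazzo and A. Wigderson. P = BPP if E requires exponential circuits. *STOC*, 1997.

[12] J. Justesen. A class of constructive asymptotically good algebraic codes. *IEEE Trans. Inform. Theory* 18, 1972.

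[13] A. Klivans and D. van Melkebeek. Graph nonisomorphism has subexponential size proofs unless the polynomial-time hierarchy collapses. *SIAM J. Comput.* 31, 2002.

[14] C. Lund, L. Fortnow, H. Karloff and N. Nisan. Algebraic methods for interactive proof systems. *J. ACM* 39, 1992.

[15] S. Micali. Computationally sound proofs. *SIAM J. Comput.* 30, 2000.

[16] P. B. Miltersen. Derandomizing complexity classes. In *Handbook of Randomized Computing*, Kluwer, 2001.

[17] D. Nguyen and A. Selman. Non-autoreducible sets for NEXP. *STACS*, 2014.

[18] N. Nisan and A. Wigderson. Hardness vs. randomness. *J. Comput. System Sci.* 49, 1994.

[19] C. Papadimitriou and M. Yannakakis. A note on succinct representations of graphs. *Information and Control* 71, 1986.

[20] A. Shamir. IP = PSPACE. *J. ACM* 39, 1992.

[21] M. Sudan, L. Trevisan and S. Vadhan. Pseudorandom generators without the XOR lemma. *J. Comput. System Sci.* 62, 2001.

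[22] L. Valiant and V. Vazirani. NP is as easy as detecting unique solutions. *Theoret. Comput. Sci.* 47, 1986.
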